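\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Cc}{C^{\rm cell}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf\Large Exact Gamma-Limits of Weak-Type Nonlocal Functionals\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in[1,\infty)$ and $\gamma\in(0,\infty)$. As $\lambda\to\infty$, the functionals
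$$
F_{\lambda,p,\gamma}(u;\Omega):=\lambda^p
\iint_{\{(x,y)\in\Omega\times\Omega:\ |u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy\,dx
$$
are known to $\Gamma$-converge to a multiple of the Sobolev energy or of the total variation. The coefficient $\Cc_{N,p,\gamma}$ is defined by a cell problem, and we compute it in high dimensions. Let $K_{N,p}:=\int_{\Sp^{N-1}}|\omega_N|^p\,d\mathcal H^{N-1}$. For $p=1$ and $N\ge6$, the coefficient is $K_{N,1}/(\gamma+1)$ for every $\gamma$. For $p\in(1,2]$ and $N\ge9$, it equals the pointwise constant $K_{N,p}/\gamma$ if and only if $\gamma\ge2p/(p-1)$. The same criterion holds for all $p\in(1,\infty)$ once $N$ and $\gamma$ exceed an absolute constant, which covers the case $\gamma=N$ of Brezis in all large dimensions. We also show that both formulas can fail in low dimensions. In these ranges, this answers a question of Gobbino and Picenni.
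\end{abstract}

\noindent{\small 2020 \emph{Mathematics Subject Classification}. Primary 49J45; Secondary 46E35, 26B30, 33C10.\\
\emph{Key words and phrases}. Gamma-convergence, nonlocal functional, optimal constant, Bessel function.}

\tableofcontents

\section{Introduction}

Let $p\in[1,\infty)$ and let $\Omega\subset\R^N$ be open. For $u\in L^1_{\rm loc}(\Omega)$, we write
$$
\Phi_p(u;\Omega):=\begin{cases}
\int_\Omega|\nabla u|^p\,dx,&p\in(1,\infty)\text{ and }|\nabla u|\in L^p(\Omega),\\
|Du|(\Omega),&p=1\text{ and }Du\text{ is a finite measure},\\
\infty,&\text{otherwise},
\end{cases}
$$
and we set $K_{N,p}:=\int_{\Sp^{N-1}}|\omega_N|^p\,d\mathcal H^{N-1}(\omega)$.

Bourgain, Brezis, and Mironescu \cite{bbm} obtained $\Phi_p$ as a limit of convex double integrals. Brezis et al.\ \cite{bvy,bsvy} found a nonconvex counterpart, based on the functionals
\begin{equation}\label{eq:F}
F_{\lambda,p,\gamma}(u;\Omega):=\lambda^p
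\iint_{\{(x,y)\in\Omega\times\Omega:\ |u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy\,dx.
\end{equation}
They proved that, for $\gamma\in(0,\infty)$ and $u\in W^{1,p}(\R^N)$,
$$
\lim_{\lambda\to\infty}F_{\lambda,p,\gamma}(u;\R^N)=\frac{K_{N,p}}{\gamma}\Phi_p(u;\R^N).
$$
When $p=1$, jumps carry the smaller coefficient $K_{N,1}/(\gamma+1)$; see \cite{bsvy,p24,l}.

The existence of a $\Gamma$-limit was asked for in \cite[Section 7C]{bsvy} and, when $\gamma=N$, by Brezis \cite[Open Problem 9.3]{b}. It was established by Lin, Yang, Yang, Yuan, and Zhang \cite{lin1,lin2}. To state their result, let $Q_0:=(-\frac12,\frac12)^N$, $\ell(x):=x_N$, and
\begin{equation}\label{eq:cell}
\Cc_{N,p,\gamma}:=\inf\Big\{\varliminf_{j\to\infty}F_{\lambda_j,p,\gamma}(v_j;Q_0):\ \lambda_j\to\infty,\ v_j\to\ell\text{ in }L^p(Q_0)\Big\}.
\end{equation}

\begin{theorem}[{\cite{lin2}}]\label{thm:known}
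Let $p\in[1,\infty)$ and $\gamma\in(0,\infty)$. As $\lambda\to\infty$, the family $F_{\lambda,p,\gamma}(\cdot;\Omega)$ $\Gamma$-converges to $\Cc_{N,p,\gamma}\Phi_p(\cdot;\Omega)$. The convergence is in $L^p(\Omega)$ if $\Omega$ is a bounded interval or a bounded Lipschitz domain, and in $L^1_{\rm loc}(\R^N)$ if $\Omega=\R^N$.
\end{theorem}

Theorem \ref{thm:known} leaves the coefficient undetermined. The known bounds, due to Gobbino and Picenni \cite{gp}, are
\begin{equation}\label{eq:known}
\frac{\log2}{2^{\gamma+1}-1}\le\frac{\Cc_{N,p,\gamma}}{K_{N,p}}\le
\begin{cases}1/\gamma,&p\in(1,\infty),\\ 1/(\gamma+1),&p=1.\end{cases}
\end{equation}
Another proof of a positive lower bound is in \cite{dyyz}, and the $\Gamma$-limit for the stronger area-strict convergence is computed in \cite{ll}.

Gobbino and Picenni \cite[Remark 1.3]{gp} asked whether the upper bound in \eqref{eq:known} is an equality, that is, whether the $\Gamma$-limit is the (relaxed) pointwise limit. Picenni \cite[Section 1.1]{p26} recently recorded this question as open. The two classical precedents point in opposite directions. For the energies of \cite{bbm}, the two limits agree \cite{po}. For $\gamma=-p$ and $\lambda\to0^+$, they differ in every dimension \cite{n}, and the coefficient was computed by Antonucci et al.\ \cite{agmp}. To our knowledge, $\Cc_{N,p,\gamma}$ was not known for any $\gamma>0$.

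We show that both behaviors occur. Our first main result concerns the total variation.

\begin{theorem}\label{thm:one}
If $N\ge6$, then $\displaystyle\Cc_{N,1,\gamma}=\frac{K_{N,1}}{\gamma+1}$ for every $\gamma\in(0,\infty)$.
\end{theorem}

For $p\in(1,\infty)$, let $p':=p/(p-1)$. Our second main result gives a sharp threshold in $\gamma$.

\begin{theorem}\label{thm:p}
There is an absolute constant $N_0\ge18$ with the following property. Let $\gamma\in(0,\infty)$, and assume either
\begin{enumerate}[{\rm(i)}]
\item $p\in(1,2]$ and $N\ge9$, or
\item $p\in(2,\infty)$ and $\min\{N,\gamma\}\ge N_0$.
\end{enumerate}
Then $\displaystyle\Cc_{N,p,\gamma}=\frac{K_{N,p}}{\gamma}$ if and only if $\gamma\ge2p'$.
\end{theorem}

In case (ii), the condition $\gamma\ge2p'$ is automatically satisfied. The necessity of this condition is part of the next theorem, which also shows that some restriction on $N$ is needed in both results above.

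\begin{theorem}\label{thm:gap}
\begin{enumerate}[{\rm(i)}]
\item Let $p\in(1,\infty)$ and $\gamma\in(0,\infty)$. If $\gamma<2p'$ or $N\le2$, then $\Cc_{N,p,\gamma}<K_{N,p}/\gamma$.
\item If $\gamma\in[2,\infty)$, then $\Cc_{1,1,\gamma}<K_{1,1}/(\gamma+1)$. Moreover, $(\gamma+1)\Cc_{1,1,\gamma}=O(1/\log\gamma)$ as $\gamma\to\infty$.
\end{enumerate}
\end{theorem}

Taking $\gamma=N$, we obtain the following for the functionals in Brezis's problem.

\begin{corollary}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. If $N\ge6$, then $F_{\lambda,1,N}(\cdot;\Omega)$ $\Gamma$-converges in $L^1(\Omega)$ to $\frac{K_{N,1}}{N+1}\Phi_1(\cdot;\Omega)$. If $N\ge N_0$ and $p\in(1,\infty)$, or if $N\ge9$ and $p\in(1,2]$, then $F_{\lambda,p,N}(\cdot;\Omega)$ $\Gamma$-converges in $L^p(\Omega)$ to $\frac{K_{N,p}}{N}\Phi_p(\cdot;\Omega)$ exactly when $p\ge\frac N{N-2}$.
\end{corollary}

\begin{remark}
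\begin{enumerate}[{\rm(i)}]
\item The ratio $\Cc_{N,p,\gamma}/K_{N,p}$ can depend on $N$, for instance when $(p,\gamma)=(1,2)$ or $(2,4)$. This does not happen in \cite{po,agmp}. In particular, reduction to dimension one cannot give the optimal lower bound in general.
\item Several cases remain open. We do not claim that the dimensions $6$ and $9$ are optimal, and we do not estimate $N_0$. For $N\ge3$, the range $p>2$, $2p'\le\gamma<N_0$ is undecided. We do not compute the constant where the inequality is strict, and we do not treat negative $\gamma$.
\end{enumerate}
\end{remark}

The proofs start from a periodic form of \eqref{eq:cell}. For $p\le2$, we replace the uniform measure on the sphere by a mixture of uniform measures on radii, chosen so that the law of the last coordinate is unchanged. We show by Fourier analysis that this does not increase the energy. The idea of comparing energies through a kernel with nonnegative Fourier transform is familiar from linear programming bounds \cite{ck}. Here the required positivity comes from factoring a Mellin transform into Bessel and gamma factors, in the spirit of \cite{ga,ksw}.

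The new energy is convex when $\gamma\ge2p'$. When $p=1$, it controls the derivative of an average of truncated differences. Truncated differences were used for \eqref{eq:F} in \cite{dyyz,lin2}, and the passage from subadditivity to monotonicity in the scale is related to \cite{eo}. For $p>2$, we work instead on each horizontal hyperplane of increments, where the energy is a small perturbation of a convex one.

Section \ref{s2} contains the periodic cell formula and a monotonicity property in the dimension. The lower bounds are proved in Section \ref{s3} for $p\le2$ and in Section \ref{s4} for $p>2$. Section \ref{s5} contains the constructions behind Theorem \ref{thm:gap}.

We close this section with some notation. From now on, $\gamma\in(0,\infty)$ and
$$
\alpha:=1+\frac\gamma p,\qquad\theta:=\frac1\alpha,\qquad\kappa:=1-\theta,\qquad q:=\frac{\gamma-1}\alpha.
$$
Thus $\gamma\theta=p\kappa$ and, for $p>1$, we have $q\ge1$ if and only if $\gamma\ge2p'$. We write $z=(z',z_N)\in\R^{N-1}\times\R$, and $P_V$ is the orthogonal projection onto a subspace $V$. The letter $\omega$ denotes a random vector uniformly distributed on $\Sp^{N-1}$, so that $K_{N,p}=|\Sp^{N-1}|\,\E|\omega_N|^p$. Its characteristic function is $j_N(|\eta|)$, where
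$$
j_n(t):=\Gamma(n/2)(2/t)^{n/2-1}J_{n/2-1}(t).
$$
We use the standard relations $j_n'=-\frac tnj_{n+2}$ and $j_n''+\frac{n-1}tj_n'+j_n=0$, and the fact that $j_n$ and its derivatives are $O(t^{-(n-1)/2})$ at infinity. Finally, $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\sim B$ means $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{s2}

This section rewrites \eqref{eq:cell} as a periodic problem and compares different dimensions.

Let $\mathcal A$ be the class of functions $u=\ell+\phi$, where $\phi$ is bounded, Borel, and $L\mathbb Z^N$-periodic for some $L\in(0,\infty)$. Under $\PP$ and $\E$, the point $x$ is uniformly distributed in a period cell and is independent of all other random objects. We write $\Delta_zu:=u(x+z)-u(x)$, so that
\begin{equation}\label{eq:mean}
\E\,\Delta_zu=z_N\quad\text{for every fixed }z\in\R^N.
\end{equation}
For a random vector $Z$ with $|Z|\le1$, define
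$$
\En(u;Z):=\int_0^\infty h^{\gamma-1}\,\PP\big(|\Delta_{hZ}u|>h^\alpha\big)\,dh.
$$
The integrand vanishes for large $h$, because $|\Delta_{hZ}u|\le h+2\|\phi\|_\infty$. The cutoff argument in the next proof follows \cite[Lemma 2.4]{lin2}.

\begin{lemma}\label{lem:per}
For all $N$, $p$, and $\gamma$, we have $\Cc_{N,p,\gamma}=|\Sp^{N-1}|\inf_{u\in\mathcal A}\En(u;\omega)$.
\end{lemma}

\begin{proof}
Suppose that $v\in\mathcal A$ has period $1$. Let $\widetilde F_\lambda(v)$ be given by \eqref{eq:F} with $\Omega\times\Omega$ replaced by $Q_0\times\R^N$. A change of variables gives
\begin{equation}\label{eq:scale}
\widetilde F_\lambda(v)=|\Sp^{N-1}|\,\En\big(rv(\cdot/r);\omega\big),\qquad r:=\lambda^{p/\gamma}.
\end{equation}
Given $u\in\mathcal A$ with period $L$, take $v_j:=u(jL\,\cdot)/(jL)$ and $\lambda_j:=(jL)^{\gamma/p}$. Then $v_j\to\ell$ uniformly, and \eqref{eq:scale} yields $\Cc_{N,p,\gamma}\le|\Sp^{N-1}|\,\En(u;\omega)$.

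Conversely, fix $\varepsilon\in(0,\frac1{10})$. Choose $\lambda_j\to\infty$ and $v_j\to\ell$ in $L^p(Q_0)$ with $F_{\lambda_j,p,\gamma}(v_j;Q_0)\le\Cc_{N,p,\gamma}+\varepsilon$. Truncation does not increase the energy, so we may assume that $|v_j|\le\frac12$. Let $\psi:Q_0\to[0,1]$ be $\varepsilon^{-1}$-Lipschitz, equal to $0$ within distance $\varepsilon$ of $\partial Q_0$, and equal to $1$ beyond distance $2\varepsilon$. Extend $\psi$ and $\phi_j:=v_j-\ell$ periodically, and set $u_j:=\ell+\psi\phi_j$. Then
$$
u_j(y)-u_j(x)=\psi(x)\big[(\ell+\phi_j)(y)-(\ell+\phi_j)(x)\big]+[1-\psi(x)](y_N-x_N)+[\psi(y)-\psi(x)]\phi_j(y).
$$
Let $x\in Q_0$ and $|u_j(y)-u_j(x)|>(1+\varepsilon)\lambda_j|x-y|^\alpha$. Since $|u_j(y)-u_j(x)|\le|x-y|+2$, this forces $|x-y|<\varepsilon$ when $j$ is large. Hence one of the following holds:
\begin{itemize}
\item $y\in Q_0$ and $|v_j(y)-v_j(x)|>\lambda_j|x-y|^\alpha$;
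\item $\psi(x)<1$ and $\lambda_j|x-y|^{\gamma/p}<1$;
\item $\varepsilon^2\lambda_j|x-y|^{\gamma/p}<|\phi_j(y)|$.
\end{itemize}
Integrating over these three sets, we obtain
$$
\widetilde F_{(1+\varepsilon)\lambda_j}(u_j)\le(1+\varepsilon)^p\Big[\Cc_{N,p,\gamma}+\varepsilon+\frac{|\Sp^{N-1}|}\gamma\Big(4N\varepsilon+\varepsilon^{-2p}\|\phi_j\|^p_{L^p(Q_0)}\Big)\Big].
$$
Now use \eqref{eq:scale}, let $j\to\infty$, and then let $\varepsilon\to0^+$.
\end{proof}

The upper bounds in \eqref{eq:known} can be read off from Lemma \ref{lem:per}. Indeed, $\En(\ell;\omega)=\E|\omega_N|^p/\gamma$. If $p=1$, $L^\gamma\ge2$, and $u(x):=L\lfloor x_N/L\rfloor$, then
$$
\En(u;\omega)=\int_0^{L^\theta}h^{\gamma-1}\,\frac{h\,\E|\omega_N|}L\,dh=\frac{\E|\omega_N|}{\gamma+1}.
$$

\begin{lemma}\label{lem:dim}
The ratio $\Cc_{N,p,\gamma}/K_{N,p}$ is nondecreasing in $N$.
\end{lemma}

\begin{proof}
Let $n<N$, and let $V$ be a uniformly distributed $n$-dimensional subspace of $\R^N$. By polar coordinates and Fubini's theorem,
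$$
F_{\lambda,p,\gamma}(v;Q_0)=\frac{|\Sp^{N-1}|}{|\Sp^{n-1}|}\,\E\int_{V^\perp}F_{\lambda,p,\gamma}\big(v;Q_0\cap(y+V)\big)\,dy,
$$
where the functional on the right is the $n$-dimensional one. Let $(\lambda_j,v_j)$ be admissible in \eqref{eq:cell}. Pass to a subsequence which realizes the lower limit and satisfies $\sum_j\|v_j-\ell\|_{L^p(Q_0)}^p<\infty$. Then $v_j\to\ell$ in $L^p$ on almost every slice. The slices are bounded and convex, so Theorem \ref{thm:known} and Fatou's lemma give
$$
\Cc_{N,p,\gamma}\ge\frac{|\Sp^{N-1}|}{|\Sp^{n-1}|}\,\E|P_Ve_N|^p\,\Cc_{n,p,\gamma}=\frac{K_{N,p}}{K_{n,p}}\,\Cc_{n,p,\gamma}.
$$
The last identity holds because a uniform unit vector of $V$ is uniform on $\Sp^{N-1}$.
\end{proof}

\section{The Optimal Lower Bounds for $p\in[1,2]$}\label{s3}

In this section, we prove Theorem \ref{thm:one} and the sufficiency in Theorem \ref{thm:p}(i). Both rest on one comparison inequality, which we state first.

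Let $N\ge6$. Choose a uniformly distributed $(N-3)$-dimensional subspace of $e_N^\perp$, and let $V$ be its span with $e_N$. Given $V$, let $Y$ have density $(N-2)Y_N^2$ with respect to the uniform probability on the unit sphere of $V$. Let $U$ be uniform on $(0,1)$ and independent of $(V,Y)$.

\begin{proposition}\label{prop:comp}
Assume that $p=1$ and $N\ge6$, or that $p\in(1,2]$ and $N\ge9$. Then $UY_N$ has the same law as $\omega_N$, and
$$
\En(u;\omega)\ge\En(u;UY)\qquad\text{for all }u\in\mathcal A.
$$
\end{proposition}

We deduce the lower bounds in Subsection \ref{s31}. Subsections \ref{s32} and \ref{s33} provide two lemmas, from which Proposition \ref{prop:comp} is derived in Subsection \ref{s34}.

\subsection{Proofs of the Lower Bounds}\label{s31}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Here $\alpha=\gamma+1$. Fix $u\in\mathcal A$ and a unit vector $y$, and set
$$
f(r,m):=\E\min\{|\Delta_{ry}u|,m\},\qquad\psi(h,m):=\frac1{h^2}\int_0^hf(r,m)\,dr.
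$$
The triangle inequality and translation invariance give $f(h,m)\le f(r,m)+f(h-r,m)$ for $r\in(0,h)$. Integrating in $r$, we get $hf(h,m)\le2\int_0^hf(r,m)\,dr$. Thus $\psi(\cdot,m)$ is nonincreasing.

The function $\Psi(h):=\psi(h,h^\alpha)$ is locally Lipschitz. For $k>h$,
$$
\Psi(k)-\Psi(h)\le\psi(h,k^\alpha)-\psi(h,h^\alpha)\le\frac{k^\alpha-h^\alpha}{h^2}\int_0^h\PP\big(|\Delta_{ry}u|>h^\alpha\big)\,dr.
$$
Therefore $\Psi'(h)\le\alpha h^{\gamma-1}\PP(|\Delta_{hUy}u|>h^\alpha)$ almost everywhere.

As $h\to0^+$, we have $\Psi(h)\le h^\gamma\to0$. For large $h$ and all $r\le h$, the truncation at $h^\alpha$ is inactive. By \eqref{eq:mean}, we then have $f(r,h^\alpha)\ge r|y_N|$, and so $\Psi(h)\ge|y_N|/2$. Integrating the bound for $\Psi'$, we find that $\alpha\En(u;Uy)\ge|y_N|/2$. Averaging over $y=Y$ and using Proposition \ref{prop:comp}, we obtain
$$
\En(u;\omega)\ge\frac{\E|UY_N|}{\gamma+1}=\frac{\E|\omega_N|}{\gamma+1}.
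$$
The theorem follows from Lemma \ref{lem:per} and the upper bound in \eqref{eq:known}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:p}(i)]
Let $\gamma\ge2p'$, so that $q\ge1$. By Tonelli's theorem,
$$
\En(u;UY)=\E\int_0^\infty\!\!\int_r^\infty h^{\gamma-2}\mathbf 1_{\{|\Delta_{rY}u|>h^\alpha\}}\,dh\,dr
=\frac1{\gamma-1}\int_0^\infty\E\big(|\Delta_{rY}u|^q-r^{\gamma-1}\big)_+\,dr.
$$
The last integrand is convex in $\Delta_{rY}u$. Jensen's inequality in $x$ and \eqref{eq:mean} give $\En(u;UY)\ge\En(\ell;UY)$. By Proposition \ref{prop:comp}, $\En(\ell;UY)=\En(\ell;\omega)$, and hence $\En(u;\omega)\ge\En(\ell;\omega)$. Lemma \ref{lem:per} now gives $\Cc_{N,p,\gamma}=K_{N,p}/\gamma$.
\end{proof}

\subsection{A Fourier Identity}\label{s32}

The characteristic functions of $UY$ and $\omega$ differ by a positive mixture of dilates of
$$
H(t):=\frac1t\int_0^t\tau^2j_N(\tau)\,d\tau.
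$$
Note that $|H(t)|\lesssim\min\{t^2,1\}$.

\begin{lemma}\label{lem:id}
Let $N\ge6$, $\eta\in\R^N$, and $\zeta:=P_V\eta$. Then, with the convention $0/0:=0$,
$$
\E e^{i\eta\cdot UY}-\E e^{i\eta\cdot\omega}=\frac1{N-3}\,\E\Big[\frac{|\zeta'|^2}{|\zeta|^2}H(|\zeta|)\Big].
$$
\end{lemma}

\begin{proof}
Write $t:=|\zeta|$ and $A(t):=\frac1t\int_0^tj_N$. Since $\dim V=N-2$,
$$
\E\big[e^{i\eta\cdot Y}\,\big|\,V\big]=-(N-2)\,\partial_{\zeta_N}^2\,j_{N-2}(|\zeta|)=j_N(t)+\frac{\zeta_N^2}{t^2}\,t\,j_N'(t).
$$
Replace $\eta$ by $U\eta$ and integrate in $U$. This gives
\begin{equation}\label{eq:id1}
\E\big[e^{i\eta\cdot UY}\,\big|\,V\big]=j_N(t)+\frac{|\zeta'|^2}{t^2}\big[A(t)-j_N(t)\big].
\end{equation}
We have $\zeta_N=\eta_N$ and $|\zeta'|^2=\beta|\eta'|^2$, where $\beta$ is the squared length of the projection of a unit vector of $\R^{N-1}$ onto a random subspace of codimension two. Thus $\beta$ has density $a\beta^{a-1}$ on $(0,1)$, with $a:=\frac{N-3}2$. Integration by parts shows that $\varphi(1)=\E\varphi(\beta)+\frac1a\E[\beta\varphi'(\beta)]$ for smooth $\varphi$. Taking $\varphi(\beta):=j_N\big(\sqrt{\eta_N^2+\beta|\eta'|^2}\big)$, we obtain
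\begin{equation}\label{eq:id2}
j_N(|\eta|)=\E\Big[j_N(t)+\frac{|\zeta'|^2}{t^2}\,\frac{t\,j_N'(t)}{N-3}\Big].
\end{equation}
By the differential equation for $j_N$,
$$
\frac d{dt}\Big[t\Big(A-j_N-\frac{t\,j_N'}{N-3}\Big)\Big]=-\frac{t^2j_N''+(N-1)t\,j_N'}{N-3}=\frac{t^2j_N}{N-3}.
$$
Hence $A-j_N-\frac{tj_N'}{N-3}=\frac H{N-3}$. Subtracting \eqref{eq:id2} from the expectation of \eqref{eq:id1} proves the lemma.
\end{proof}

\subsection{Positivity of an Oscillatory Integral}\label{s33}

The restrictions on $N$ and $p$ in Proposition \ref{prop:comp} come from the following lemma.

\begin{lemma}\label{lem:pos}
Assume that $p=1$ and $N\ge6$, or that $p\in(1,2)$ and $N\ge9$. Let $0\le\chi\in C_{\rm c}^\infty(0,\infty)$ and $g(\tau):=\frac2\pi\int_0^\infty\chi(\lambda)\sin(\tau\lambda)\,d\lambda$. Then, for all $t\in[0,\infty)$,
$$
\mathcal I(t):=\int_0^\infty h^{\gamma-1}g(h^\alpha)H(ht)\,dh\ge0.
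$$
\end{lemma}

We need two known facts. The first is Makai's inequality \cite{m} (see also \cite{ga}): for $\nu\ge\frac12$, the function
\begin{equation}\label{eq:makai}
r\longmapsto\int_0^r\tau^{1/2}J_\nu(\tau)\,d\tau\quad\text{is nonnegative and bounded on }(0,\infty).
\end{equation}
Indeed, $\tau^{1/2}J_\nu$ solves $y''+[1-(\nu^2-\frac14)\tau^{-2}]y=0$. The coefficient is nondecreasing, so the areas of successive arches are nonincreasing by Sturm comparison.

The second is a form of a criterion of Karp and Prilepkina \cite{kp}, whose short proof we include.

\begin{lemma}\label{lem:gamma}
Let $R(y):=\prod_i\Gamma(a_i+t_iy)^{\epsilon_i}$ be a finite product with $a_i\ge0$, $t_i>0$, $\epsilon_i=\pm1$, and $\sum_i\epsilon_it_i=0$. Assume that
$$
k(s):=\sum_i\epsilon_i\frac{e^{-a_is/t_i}}{1-e^{-s/t_i}}\ge0\qquad\text{for all }s\in(0,\infty).
$$
Then there is a positive measure $\mu$ on $(0,\infty)$ such that $R(y)=\int r^y\,d\mu(r)$ whenever $\re y>0$.
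\end{lemma}

\begin{proof}
The function $k$ is bounded, because its poles at $0$ cancel. The integral formula for the trigamma function gives $(\log R)''(y)=\int_0^\infty e^{-ys}sk(s)\,ds$ for $y>0$. Hence $(\log R)'(y)=c-\int_0^\infty e^{-ys}k(s)\,ds$ for some $c\in\R$. It follows that $e^{-cy}R(y)$ is completely monotone, and Bernstein's theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Let $\mathcal M$ be the class of functions on the strip $\frac12<\re w<1$ which are absolutely convergent integrals $\int r^w\,d\mu(r)$, with $\mu$ a positive measure on $(0,\infty)$. This class is closed under products. By uniqueness of Mellin transforms and continuity of $\mathcal I$, it suffices to show that $\int_0^\infty t^{-2w}\mathcal I(t)\,dt$ belongs to $\mathcal M$. This integral converges absolutely, because $g$ is a Schwartz function.

Let $a:=\frac{N-3}2$ and $b:=\frac{(p+1)\kappa}2$. We use Weber's formula \cite[Section 13.24]{w},
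\begin{equation}\label{eq:weber}
\int_0^\infty\tau^zJ_\nu(\tau)\,d\tau=2^z\,\frac{\Gamma(\frac{\nu+1+z}2)}{\Gamma(\frac{\nu+1-z}2)},\qquad-\nu-1<\re z<-\tfrac12.
\end{equation}
It gives
$$
\int_0^\infty t^{-2w}H(t)\,dt=\frac1{2w}\int_0^\infty\tau^{2-2w}j_N(\tau)\,d\tau=\frac{2^{1-2w}\Gamma(\frac N2)\Gamma(\frac32-w)}{w\,\Gamma(a+w)}.
$$
Next, with $z:=\theta(\gamma-1+2w)=2b-1+2\theta w$,
$$
\int_0^\infty h^{\gamma+2w-2}g(h^\alpha)\,dh=\theta\int_0^\infty\tau^{z-1}g(\tau)\,d\tau
=\frac{\theta\,2^z}{\sqrt\pi}\,\frac{\Gamma(\frac{1+z}2)}{\Gamma(1-\frac z2)}\int_0^\infty\chi(\lambda)\lambda^{-z}\,d\lambda.
$$
The last equality is the Mellin transform of the sine when $0<\re z<1$, and it extends analytically to $\re z>0$. The Mellin transform of $\mathcal I$ is the product of the last two displays. It is therefore enough to prove that
$$
G(w):=\frac{\Gamma(\frac32-w)\,\Gamma(b+\theta w)}{w\,\Gamma(a+w)\,\Gamma(\frac32-b-\theta w)}\in\mathcal M.
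$$
Let $f:=\max\{\kappa,\frac12\}$ if $p=1$, and $f:=\frac12+\frac32\kappa$ if $p>1$. We write $G=G_1G_2G_3$, where
$$
G_1:=\frac{\Gamma(f+\frac12-\kappa w)}{w\,\Gamma(f+\kappa w)},\quad
G_2:=\frac{\Gamma(\frac32-w)}{\Gamma(\frac32-b-\theta w)\Gamma(f+\frac12-\kappa w)},\quad
G_3:=\frac{\Gamma(b+\theta w)\Gamma(f+\kappa w)}{\Gamma(a+w)}.
$$

\emph{Step 1: $G_1\in\mathcal M$.} Let $\nu:=2f-\frac12\ge\frac12$. By \eqref{eq:weber},
$$
\int_0^\infty r^{-2y-1}\int_0^r\tau^{1/2}J_\nu(\tau)\,d\tau\,dr=\frac{2^{1/2-2y}\,\Gamma(f+\frac12-y)}{2y\,\Gamma(f+y)}
$$
for $\frac12<\re y<f+\frac12$. By \eqref{eq:makai}, the identity extends analytically to $0<\re y<f+\frac12$, and the inner integral is nonnegative. Now take $y=\kappa w$.

\emph{Step 2: $G_2\in\mathcal M$.} If $p=1$, put $y:=1-w$. Then
$$
G_2=\frac{\Gamma(\frac12+y)}{\Gamma(\frac12+\theta y)\,\Gamma(\frac12+f-\kappa+\kappa y)}.
$$
Since $f\ge\kappa$, the function $k$ of Lemma \ref{lem:gamma} satisfies
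\begin{equation}\label{eq:k2}
k(s)\ge\frac1{\varphi(s)}-\frac1{\varphi(s/\theta)}-\frac1{\varphi(s/\kappa)}
\end{equation}
with $\varphi(s):=2\sinh(s/2)$. If $p>1$, put $y:=\frac32-w$. Then
$$
G_2=\frac{\Gamma(y)}{\Gamma(\frac{2-p}2\kappa+\theta y)\,\Gamma(1+\kappa y)}.
$$
Since $p\le2$, \eqref{eq:k2} holds with $\varphi(s):=e^s-1$. In both cases $\varphi$ is convex and $\varphi(0)=0$. Hence the right-hand side of \eqref{eq:k2} is at least $(1-\theta-\kappa)/\varphi(s)=0$, and Lemma \ref{lem:gamma} applies.

\emph{Step 3: $G_3\in\mathcal M$.} Recall that $a\ge\frac32$ if $p=1$, and $a\ge3$ if $p>1$. If $\kappa\le\frac12$, then $b+f\le a$ and
$$
G_3=\frac{\Gamma(b+f+w)}{\Gamma(a+w)}\int_0^1r^{b-1}(1-r)^{f-1}\big[r^\theta(1-r)^\kappa\big]^w\,dr.
$$
Both factors are in $\mathcal M$, the first by Lemma \ref{lem:gamma}.

If $\kappa>\frac12$, then $d:=(a-\frac12)\kappa-f\ge0$ and $b+f\le a+\frac12$. These imply $b-(a-\frac12)\theta\le1+d$. With $s_1:=s/\theta$ and $s_2:=s/\kappa$, the function $k$ associated with $G_3$ therefore satisfies
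$$
e^{(a-1/2)s}k(s)\ge\frac{e^{-ds_1}}{e^{s_1}-1}+\frac{e^{ds_2}}{1-e^{-s_2}}-\frac1{2\sinh(s/2)}.
$$
We use $e^r\ge1+r$ and, for $r>0$, the bounds $\frac1r-\frac12\le\frac1{e^r-1}\le\frac1r$. They show that the right-hand side is at least
$$
\Big(\frac1{s_1}-\frac12-d\Big)+\Big(\frac1{s_2}+\frac12+d\Big)-\frac1s=0.
$$
Lemma \ref{lem:gamma} gives $G_3\in\mathcal M$, and hence $G\in\mathcal M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}\label{s34}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Lemma \ref{lem:id} with $\eta'=0$ shows that $UY_N$ and $\omega_N$ have the same law.

Assume first that $p<2$, and let $u=\ell+\phi\in\mathcal A$. For $\xi>0$, expand $e^{i\xi\phi(x)}=\sum_kc_k(\xi)e^{ik\cdot x}$ in a Fourier series. Let $\nu_\xi$ be the probability measure with mass $|c_k(\xi)|^2$ at $k+\xi e_N$. By Parseval's identity,
\begin{equation}\label{eq:spec}
\E\cos(\xi\Delta_zu)=\int\cos(\eta\cdot z)\,d\nu_\xi(\eta)\qquad\text{for all }z\in\R^N.
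\end{equation}
Define
$$
D(h,m):=\PP(|\Delta_{h\omega}u|>m)-\PP(|\Delta_{hUY}u|>m),\qquad
\Theta(\lambda):=\int_0^\infty h^{\gamma-1}D(h,\lambda h^\alpha)\,dh.
$$
We must show that $\Theta(1)\ge0$. Since $\xi\int_0^{|X|}\sin(\xi m)\,dm=1-\cos(\xi X)$, it follows from \eqref{eq:spec} and Lemma \ref{lem:id} that
$$
\xi\int_0^\infty D(h,m)\sin(\xi m)\,dm=\frac1{N-3}\int\E\Big[\frac{|\zeta'|^2}{|\zeta|^2}H(h|\zeta|)\Big]\,d\nu_\xi(\eta),\qquad\zeta:=P_V\eta.
$$
Let $\chi$ and $g$ be as in Lemma \ref{lem:pos}, so that $\chi(\lambda)=\int_0^\infty g(\tau)\sin(\tau\lambda)\,d\tau$. For fixed $h$, insert this into $\int\chi(\lambda)D(h,\lambda h^\alpha)\,d\lambda$ and substitute $\tau=\xi h^\alpha$. We obtain
\begin{equation}\label{eq:Theta}
\int_0^\infty\chi\Theta\,d\lambda=\frac1{N-3}\int_0^\infty h^{\gamma-1}\int_0^\infty g(\xi h^\alpha)\int\E\Big[\frac{|\zeta'|^2}{|\zeta|^2}H(h|\zeta|)\Big]\,d\nu_\xi(\eta)\,\frac{d\xi}\xi\,dh.
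\end{equation}

This integral converges absolutely. Indeed, $|H(h|\zeta|)|\lesssim\min\{h^2|\eta|^2,1\}\lesssim1-j_N(h|\eta|)$, and \eqref{eq:spec} gives
$$
\int[1-j_N(h|\eta|)]\,d\nu_\xi(\eta)=\E[1-\cos(\xi\Delta_{h\omega}u)]\lesssim\min\{1,\xi^2(1+h)^2\}.
$$
Hence the integral of the absolute value is at most a constant times
$$
\int_0^\infty\frac{|g(\tau)|}\tau\Big(\int_0^1h^{\gamma-1}\,dh+\tau^2\int_1^\infty h^{\gamma-1-2\gamma/p}\,dh\Big)\,d\tau,
$$
which is finite because $p<2$ and $g(0)=0$.

We may thus integrate first in $h$ in \eqref{eq:Theta}. By Lemma \ref{lem:pos},
$$
\int_0^\infty h^{\gamma-1}g(\xi h^\alpha)H(h|\zeta|)\,dh=\xi^{-\gamma\theta}\,\mathcal I(\xi^{-\theta}|\zeta|)\ge0.
$$
So $\int\chi\Theta\,d\lambda\ge0$ for every nonnegative $\chi\in C_{\rm c}^\infty(0,\infty)$. Since $\Theta$ is right-continuous, $\Theta(1)\ge0$.

If $p=2$, keep $\alpha$ fixed and apply the result to the pair $(\widetilde p,\widetilde p(\alpha-1))$ with $\widetilde p\in(1,2)$. Only the weight $h^{\gamma-1}$ changes, and dominated convergence as $\widetilde p\to2^-$ finishes the proof.
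\end{proof}

\section{The Optimal Lower Bound for $p\in(2,\infty)$}\label{s4}

In this section, we prove Theorem \ref{thm:p}(ii). The tool is the following inequality, which reduces to Jensen's inequality when the radius $s(t)$ is constant.

\begin{proposition}\label{prop:slow}
There are a compact interval $I\subset(-1,\infty)$ and a number $\varepsilon_0>0$, both absolute, with the following property. Let $f$ and $g$ be bounded Borel $L\mathbb Z^N$-periodic functions with equal means. Let $\sigma$ be uniform on the unit sphere of a $7$-dimensional subspace $V\subset\R^N$, and put
$$
\delta_s:=g(x+s\sigma)-f(x),\qquad D(s,t):=\PP(\delta_s>t)-\mathbf 1_{\{t<0\}}.
$$
If $s:(-1,\infty)\to(0,\infty)$ is smooth and increasing, and $\|s/s(0)-1\|_{C^3(I)}\le\varepsilon_0$, then
$$
\int_{-1}^\infty\sqrt{1+t}\;D(s(t),t)\,dt\ge0.
$$
\end{proposition}

We apply it in Subsection \ref{s41} and prove it in Subsection \ref{s42}.

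\subsection{Proof of Theorem \ref{thm:p}(ii)}\label{s41}

\begin{proof}[Proof of Theorem \ref{thm:p}(ii)]
Let $N_0\ge18$ be an integer to be fixed below. By Lemma \ref{lem:dim} and \eqref{eq:known}, we may assume that $N=N_0\le\gamma$. By Lemma \ref{lem:per}, we must show that $\ell$ minimizes
$$
|\Sp^{N-1}|\,\En(u;\omega)=2\int_{\{z_N>0\}}|z|^{\gamma-N}\,\PP\big(|\Delta_zu|>|z|^\alpha\big)\,dz
$$
among $u=\ell+\phi\in\mathcal A$. We prove this on each hyperplane $\{z_N=a\}$. The integrand for $\ell$ vanishes when $a\ge1$, so we fix $a\in(0,1)$. For $s=|z'|$, set
$$
c(s):=(s^2+a^2)^{\alpha/2},\qquad v(s):=s^{N-3}(s^2+a^2)^{(\gamma-N)/2},
$$
and define $s_0$ by $c(s_0)=a$.

The uniform measure on the unit sphere of $e_N^\perp$ is an average of uniform measures on the unit spheres of its $7$-dimensional subspaces. By polar coordinates, it therefore suffices to prove, for each such subspace, that
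\begin{equation}\label{eq:slice}
\int_0^\infty s\,v(s)\Big[\PP\big(\delta_s>c(s)-a\big)-\mathbf 1_{\{s<s_0\}}\Big]\,ds\ge0,
\end{equation}
where $\delta_s:=\phi(x+ae_N+s\sigma)-\phi(x)$.

Let $\varrho:=s^2/(s^2+a^2)$ and
$$
n:=\frac{sv'}v=(N-3)(1-\varrho)+(\gamma-3)\varrho.
$$
Since $s\varrho'=2\varrho(1-\varrho)$ and $\gamma\ge N$, we have
\begin{equation}\label{eq:n}
n\ge N-3,\qquad0\le s\,\partial_sn\le2n,\qquad|(s\,\partial_s)^2n|\le4n.
\end{equation}
In particular, $sv/v'=s^2/n$ is nondecreasing. The bracket in \eqref{eq:slice} is nonpositive for $s<s_0$ and nonnegative for $s>s_0$. Hence it is enough to prove \eqref{eq:slice} with the weight $sv$ replaced by $v'$.

Introduce the variable $m:=[v(s)/v(s_0)]^{2/3}\in(0,\infty)$. Then $dc/dm=3\alpha c\varrho/(2mn)$, and
$$
s\,\partial_s\log\frac{dc}{dm}\le\alpha\varrho+2(1-\varrho)-\frac23n\le0.
$$
Here we used $\frac23(N-3)\ge2$ and $\frac23(\gamma-3)\ge1+\frac\gamma2\ge\alpha$. Thus $c$ is a concave increasing function of $m$, and $c-a\le B(m-1)$ for some $B>0$. With $t:=m-1$, the measure $v'\,ds$ is a positive multiple of $\sqrt{1+t}\,dt$. So \eqref{eq:slice} follows from
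$$
\int_{-1}^\infty\sqrt{1+t}\,\Big[\PP\big(\delta_{s(t)}/B>t\big)-\mathbf 1_{\{t<0\}}\Big]\,dt\ge0.
$$
This is the conclusion of Proposition \ref{prop:slow} for $f:=\phi/B$ and $g:=\phi(\cdot+ae_N)/B$.

It remains to check the hypothesis on $s$. We have $m\,\partial_m\log s=3/(2n)$. By \eqref{eq:n}, $|(m\,\partial_m)^k\log s|\le C/N$ for $k\in\{1,2,3\}$, with $C$ absolute. Consequently, $\|s/s_0-1\|_{C^3(I)}\le\varepsilon_0$ once $N_0$ is large enough, independently of $a$, $p$, and $\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slow}}\label{s42}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
After a dilation, $s(0)=1$. Let $R:=10^4$ and $w(t):=\sqrt{1+t}$. Fix $W\in C_{\rm c}^\infty(-1,\infty)$ with
$$
0\le W\le\min\{w,3\},\qquad W=w\text{ on }[-1+R^{-1},3],\qquad W\ge2\text{ on }[3,3R],
$$
and let $I\subset(-1,\infty)$ be a compact interval containing its support. Put $\mathcal G:=\E\min\{\delta_1^2,|\delta_1|\}$. Note that $tD(s,t)\ge0$ and $\int_\R D(1,t)\,dt=\E\delta_1=0$. All implicit constants below are absolute.

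\emph{Step 1: Values of $t$ near $-1$.} Let $s\le1$. A vector of length $s$ in $V$ can be written as $\sigma_1-\sigma_2+\sigma_3$ with unit vectors $\sigma_i\in V$. After a uniform random rotation of $V$, this expresses $\delta_s$ as an alternating sum of three variables, each distributed like $\delta_1$. Hence, for $t\le-\frac12$,
$$
|D(s,t)|\le3\,\PP(|\delta_1|\ge\tfrac16)\le108\,\mathcal G.
$$
Since $s(t)\le1$ for $t<0$, it follows that
\begin{equation}\label{eq:s1}
\int_{-1}^0(w-W)D(s(t),t)\,dt\ge-\frac{108}R\mathcal G\ge-\frac{\mathcal G}{16}.
\end{equation}

\emph{Step 2: Large values of $t$.} We claim that, for $s\ge1$ and $t>0$,
\begin{equation}\label{eq:prism}
D(1,3t)\le12D(s,t)+\frac16|D(1,-t)|.
\end{equation}
Take a unit vector $e\in V$ and a regular simplex $x_1,\dots,x_7$ of side $\sqrt{s^2-1}$ in $V\cap e^\perp$, and put $y_i:=x_i+e$. Apply a uniform random rotation of $V$ to these points, translate them by $x$, and let $X_{ij}:=g(y_j)-f(x_i)$. Then $X_{ii}$ is distributed like $\delta_1$, and $X_{ij}$ is distributed like $\delta_s$ for $i\ne j$. Moreover, $X_{ii}+X_{jj}=X_{ij}+X_{ji}$.

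Call $i$ \emph{special} if $X_{ii}>3t$ and $X_{ij},X_{ji}\le t$ for all $j\ne i$. Each index is special with probability at least $D(1,3t)-12D(s,t)$. If $i$ is special, then $X_{jj}<-t$ for all six other indices. Thus six times the number of special indices is at most $\#\{j:X_{jj}<-t\}$. Taking expectations proves \eqref{eq:prism}.

Since $w-W\ge54$ on $[R,\infty)$, integration of \eqref{eq:prism} gives
\begin{equation}\label{eq:s2}
\int_0^\infty(w-W)D(s(t),t)\,dt\ge\frac32\int_{3R}^\infty D(1,t)\,dt+\frac34\int_{-\infty}^{-R}D(1,t)\,dt.
\end{equation}

\emph{Step 3: Freezing the radius.} We show that, if $\varepsilon_0\le\frac12$, then
\begin{equation}\label{eq:s3}
\Big|\int W(t)\big[D(s(t),t)-D(1,t)\big]\,dt\Big|\lesssim\varepsilon_0\,\mathcal G.
\end{equation}
For $\xi\in\R$, let $a_k$ and $b_k$ be the Fourier coefficients of $e^{i\xi f}$ and $e^{i\xi g}$. Then
$$
d(s,\xi):=\E e^{i\xi\delta_s}=\sum_kb_k\overline{a_k}\,j_7(s|P_Vk|).
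$$
The function $j_7$ is even, and its derivatives are $O(r^{-3})$. Hence, for $s\in[\frac12,2]$ and $l\in\{1,2,3\}$,
$$
|\partial_s^lj_7(sr)|\lesssim\min\{r^2,1\}\lesssim1-|j_7(r)|.
$$
Since $\sum|a_k|^2=\sum|b_k|^2=1$, we obtain
\begin{equation}\label{eq:dd}
|\partial_s^ld(s,\xi)|\lesssim\sum_k\frac{|a_k|^2+|b_k|^2}2\big[1-|j_7(|P_Vk|)|\big]\le1-\re d(1,\xi)\le(|\xi|+\xi^2)\,\mathcal G.
\end{equation}

Let $\chi\in C_{\rm c}^\infty(0,\infty)$ be a probability density, and let $\widehat\chi(\xi):=\int e^{-i\xi\tau}\chi(\tau)\,d\tau$. We have $\int e^{i\xi t}D(s,t)\,dt=[d(s,\xi)-1]/(i\xi)$. By Fourier inversion,
\begin{align*}
&\iint W(t)\chi(\tau)\big[D(s(t),t+\tau)-D(1,t+\tau)\big]\,d\tau\,dt\\
&\qquad=\frac1{2\pi}\int_\R\frac{\widehat\chi(\xi)}{i\xi}\int e^{-i\xi t}W(t)\big[d(s(t),\xi)-d(1,\xi)\big]\,dt\,d\xi.
\end{align*}
By \eqref{eq:dd} and the chain rule, the function $W(t)[d(s(t),\xi)-d(1,\xi)]$ has $C^3$ norm $\lesssim\varepsilon_0(|\xi|+\xi^2)\mathcal G$. Integrating by parts three times in $t$ when $|\xi|\ge1$, we bound the right-hand side by a constant times $\varepsilon_0\mathcal G\int_\R(1+|\xi|)^{-2}\,d\xi$. Now let $\chi$ concentrate at $0$. Since $D(s,\cdot)$ is right-continuous, \eqref{eq:s3} follows.

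\emph{Step 4: Conclusion.} Let $\widetilde W:=W+\frac32\mathbf 1_{(3R,\infty)}+\frac34\mathbf 1_{(-\infty,-R)}$. By the choice of $W$, the number $\widetilde W(t)-1$ has the sign of $t$, and its modulus is at least $\frac14\min\{|t|,1\}$. Therefore
$$
\int_\R\widetilde W\,D(1,t)\,dt=\int_\R(\widetilde W-1)D(1,t)\,dt\ge\frac14\int_\R\min\{|t|,1\}\,|D(1,t)|\,dt\ge\frac{\mathcal G}8.
$$
Together with \eqref{eq:s1}, \eqref{eq:s2}, and \eqref{eq:s3}, this gives
$$
\int_{-1}^\infty w(t)D(s(t),t)\,dt\ge\Big(\frac1{16}-C\varepsilon_0\Big)\mathcal G
$$
with $C$ absolute. The right-hand side is nonnegative when $\varepsilon_0$ is small.
\end{proof}

\section{The Strict Inequalities}\label{s5}

In this section, we prove Theorem \ref{thm:gap}, and with it the necessity in Theorem \ref{thm:p}. Subsection \ref{s51} uses a rapidly oscillating perturbation of $\ell$, and Subsection \ref{s52} uses a sawtooth function.

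\subsection{The Case $p\in(1,\infty)$}\label{s51}

\begin{proof}[Proof of Theorem \ref{thm:gap}(i)]
By Lemma \ref{lem:dim}, we may assume that $N\ge2$. Let $\varphi(t):=c_N(1-t^2)^{(N-3)/2}$ be the density of $\omega_N$. Define
$$
k(r,m):=\int_r^{m^\theta}h^{\gamma-2}\varphi(r/h)\,dh\quad\text{if }m>r^\alpha,\qquad k(r,m):=0\quad\text{otherwise}.
$$
If $u\in\mathcal A$ is an increasing function of $x_N$ alone, then
$$
\En(u;\omega)=2\int_0^\infty\E\,k(r,\Delta_{re_N}u)\,dr.
$$

Fix $\varepsilon\in(0,\frac12)$ such that $\varepsilon\min\{r,|1-r|\}\le\frac12|r-r^\alpha|$ for all $r>0$. For $n\in\mathbb N$, let
$$
u_n(x):=x_N+\frac\varepsilon{2\pi n}\sin(2\pi nx_N).
$$
The variable $\Delta_{re_N}u_n$ has mean $r$ and variance $\varepsilon^2\sin^2(\pi nr)/(2\pi^2n^2)$. Since $|\sin(\pi nr)|\le\pi n\min\{r,|1-r|\}$, it takes values in
$$
I_r:=\Big\{m:\ |m-r|\le\frac12|r-r^\alpha|\Big\}.
$$
If $r\ge1$, then $k(r,\cdot)=0$ on $I_r$. If $r<1$ and $m\in I_r$, then $m\sim r$, and $t:=rm^{-\theta}$ satisfies $t\lesssim r^\kappa$ and $1-t\sim1-r$. Moreover,
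\begin{equation}\label{eq:kmm}
\partial_m^2k(r,m)=\theta m^{q-2}\varphi(t)\Big[q-1+\theta(N-3)\frac{t^2}{1-t^2}\Big].
\end{equation}
Let $M(r):=\max_{m\in I_r}\partial_m^2k(r,m)$, which does not depend on $n$. Taylor's formula gives
$$
\En(u_n;\omega)-\En(\ell;\omega)\le\frac{\varepsilon^2}{2\pi^2n^2}\int_0^1M(r)\sin^2(\pi nr)\,dr.
$$
By Lemma \ref{lem:per}, it suffices to show that the last integral tends to $-\infty$.

\emph{Case 1: $\gamma<2p'$, that is, $q<1$.} By \eqref{eq:kmm}, there are $r_0,c>0$ such that $M(r)\le-cr^{q-2}$ on $(0,r_0)$. On $(r_0,1)$, we have $M(r)\le C(1-r)^{-1/2}$: the bracket in \eqref{eq:kmm} is negative if $N\le3$, and $\varphi(t)/(1-t^2)\lesssim(1-t)^{-1/2}$ if $N\ge4$. The claim follows, because $\int_0^{r_0}r^{q-2}\sin^2(\pi nr)\,dr\gtrsim n^{1-q}$.

\emph{Case 2: $N=2$ and $q\ge1$.} By \eqref{eq:kmm}, there are $r_1<1$ and $c>0$ such that $M(r)\le-c(1-r)^{-3/2}$ on $(r_1,1)$. On $(0,r_1)$, we have the integrable bound $M(r)\le C(q-1)r^{q-2}$. The claim follows, because $\int_{r_1}^1(1-r)^{-3/2}\sin^2(\pi nr)\,dr\gtrsim n^{1/2}$.
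\end{proof}

\subsection{The Case $N=p=1$}\label{s52}

\begin{proof}[Proof of Theorem \ref{thm:gap}(ii)]
Here $\alpha=\gamma+1$. Let
$$
h_1:=\alpha^{-1/\gamma},\qquad B:=\max_{h>0}(h-h^\alpha)=\frac\gamma\alpha h_1<1,\qquad v(x):=x-B\lfloor x\rfloor.
$$
For $h>0$, we have $\Delta_hv=h-kB$, where $k:=\lfloor x+h\rfloor-\lfloor x\rfloor$. We determine when $|\Delta_hv|>h^\alpha$ is possible.
\begin{itemize}
\item The case $k=0$ has probability $(1-h)_+$.
\item If $k=1$, then $\Delta_hv\le h^\alpha$, while $-\Delta_hv>h^\alpha$ forces $h<B$. For such $h$, the case $k=1$ has probability $h$.
\item If $k\ge2$, then $\Delta_hv\le h^\alpha$ and $-\Delta_hv<k-h<1<h^\alpha$.
\end{itemize}
Consequently,
$$
\int_0^\infty h^{\gamma-1}\PP\big(|\Delta_hv|>h^\alpha\big)\,dh\le\frac1{\gamma\alpha}+\frac{B^\alpha}\alpha,
\qquad B^\alpha=\Big(1-\frac1\alpha\Big)^\alpha\frac{h_1}\alpha\le\frac{h_1}{e\alpha}.
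$$
Let $L:=(1-B)^{-1/\gamma}$ and $u:=\frac L{1-B}v(\cdot/L)\in\mathcal A$. Then $\En(u;\omega)$ equals the integral above divided by $1-B$. Put $T:=\gamma(1-h_1)$, so that $\alpha(1-B)=1+T$. Lemma \ref{lem:per} gives
$$
\frac{(\gamma+1)\,\Cc_{1,1,\gamma}}{K_{1,1}}\le\frac{1+1/\gamma+h_1/e}{1+T}.
$$
For $\gamma\ge2$, we have $T\ge\gamma(1-3^{-1/\gamma})\ge2(1-3^{-1/2})>0.84$. Therefore
$$
\frac1\gamma+\frac{h_1}e\le\frac1\gamma+\frac1e\Big(1-\frac{0.84}\gamma\Big)\le\frac12+\frac{0.58}e<0.72<T,
$$
which proves the strict inequality. The asymptotic bound follows from $T/\log\gamma\to1$ as $\gamma\to\infty$.
\end{proof}

\end{document}
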